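\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}

\title{Polynomial bound for Lov\'asz's finite basis theorem\\ on $\alpha$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph $G$ is $\alpha$-critical if deleting any edge increases its independence number, and its defect is $\delta=|V(G)|-2\alpha(G)$. Lov\'asz proved in 1978 that the number of vertices of degree at least three in a connected $\alpha$-critical graph is bounded in terms of $\delta$. His bound is exponential. We prove that this number is at most $\delta^6$, so the graphs in his finite basis theorem have polynomial size. The proof uses a characteristic-two kernel, like the one that Gao and Zhao introduced for the skew Hamming set-pair problem.
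\end{abstract}

\section{Introduction and earlier work}

\subsection{Critical graphs and set pairs}

All graphs are finite and simple. We write $\alpha(G)$ for the independence number of $G$ and $\tau(G)=|V(G)|-\alpha(G)$ for its vertex cover number. The graph is \emph{$\alpha$-critical}, or equivalently \emph{$\tau$-critical}, if $\alpha(G-f)>\alpha(G)$ for every edge $f$. Every graph has an $\alpha$-critical spanning subgraph with the same independence number. Connected $\alpha$-critical graphs also give facets of the stable set polytope \cite{Chvatal}.

These graphs are one of the origins of the set-pair method. Erd\H{o}s, Hajnal and Moon \cite{EHM} proved that an $\alpha$-critical graph satisfies
\begin{equation}
  |E(G)|\leq\binom{\tau(G)+1}{2},
  \label{eq:ehm}
\end{equation}
and Bollob\'as \cite{Bollobas} obtained his inequality for set pairs while extending \eqref{eq:ehm} to hypergraphs.

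The structure of an $\alpha$-critical graph is governed by a much smaller parameter, the \emph{defect} or \emph{Gallai class number}
\[
  \delta(G)=|V(G)|-2\alpha(G)=\tau(G)-\alpha(G).
\]
If there are no isolated vertices, then $\delta\geq0$ \cite{ErdosGallai} and every degree is at most $\delta+1$ \cite{Hajnal}. The connected $\alpha$-critical graphs of defects $0$ and $1$ are $K_2$ and the odd cycles. Andr\'asfai \cite{Andrasfai} showed that those of defect $2$ are the odd subdivisions of $K_4$. Here an \emph{odd subdivision} replaces each edge by a path of odd length. An account of the theory is given in \cite[Chapter~12]{LovaszPlummer}.

\subsection{The size of the finite basis}

Call a vertex of degree at least three a \emph{branch vertex}. Let $b(\delta)$ be the supremum of the number of branch vertices over all connected $\alpha$-critical graphs of defect $\delta$. Lov\'asz \cite{Lovasz1978} proved that $b(\delta)$ is finite. It follows that the connected $\alpha$-critical graphs of any fixed defect are the odd subdivisions of finitely many \emph{basis graphs}. Lipt\'ak and Lov\'asz \cite{LiptakLovasz} later extended the finiteness statement to facets of the stable set polytope.

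Lov\'asz's proof gives an estimate of the form
\begin{equation}
  b(\delta)\leq 2^{O(\delta^2)}.
  \label{eq:previous}
\end{equation}
It has two steps. First, the complement of a maximum independent set spans at most $\binom{\delta+1}{2}$ edges, by his theorem on geometric graphs \cite{Lovasz1977}. Second, the remaining edges form a minimal union of matchings, with one matching for each independent set among the endpoints of those edges. He bounds the number of branch vertices in this union by examining three matchings at a time. The count depends on the number of matchings, which can be exponential in $\delta^2$.

Splitting the vertices of a complete graph gives only quadratically many branch vertices. This leaves open whether $b(\delta)$ is bounded by a polynomial. We know of no earlier subexponential bound.

\subsection{The new result}

We prove that $b(\delta)\leq\delta^6$. This shows that the growth is polynomial. It does not determine the exponent, which lies between $2$ and $6$.

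The use of characteristic two follows Gao and Zhao \cite{GaoZhao}. They encode words by products of generic linear forms in an algebra
\[
  \K[e_1,\ldots,e_d]/(e_1^2,\ldots,e_d^2),\qquad \operatorname{char}\K=2 .
\]
Every linear form in this algebra has square zero, so the common part of two words cancels in the product of their encodings. Extracting a coefficient gives a kernel with a prescribed zero pattern and with rank independent of the length of the words.

We attach a linear form and a function to each edge at a branch vertex. Individually these objects do not lie in any fixed space of small dimension. In characteristic two, however, the part common to the edges at one vertex cancels when they are combined. Three edges then yield an element of a space of dimension at most $\binom{\delta}{2}\delta^4$, and coefficient extraction separates these elements exactly. The number of matchings plays no role.

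We also use two older ideas. From Lov\'asz we take the first step above, reproved as Lemma~\ref{lem:lovasz}, and the idea of considering three matchings at once. Multiplying several functions, each of which vanishes on one region of a graph, is a device from the kernelization work of Kratsch and Wahlstr\"om \cite{KW}. Their reductions change the graph and do not directly bound $b(\delta)$.

\section{Statement and lower bound}

\begin{definition}[Witness]
\label{def:witness}
A \emph{witness} for an edge $f$ of $G$ is a set of $\alpha(G)+1$ vertices that spans $f$ and no other edge. An edge is \emph{critical} if it has a witness. Thus $G$ is $\alpha$-critical exactly when all its edges are critical.
\end{definition}

\begin{theorem}[Polynomial finite basis bound]
\label{thm:main}
Let $G$ be an $\alpha$-critical graph of defect $\delta$ with no isolated vertices. Then
\begin{equation}
  |E(G)|-|V(G)|\leq\binom{\delta}{2}\bigl(\delta^4+1\bigr).
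  \label{eq:main}
\end{equation}
Moreover, for every $\delta\geq1$,
\[
  (\delta+2)(\delta-1)\leq b(\delta)\leq\delta^6 .
\]
\end{theorem}

The lower bound comes from a standard operation; see \cite[Chapter~12]{LovaszPlummer}. Given a vertex $v$ and a partition $N(v)=N'\cup N''$, we \emph{split} $v$ by replacing it with a path $v'wv''$, joining $v'$ to $N'$ and joining $v''$ to $N''$. Subdividing an edge twice is the case $|N''|=1$.

\begin{lemma}
\label{lem:split}
Let $G'$ be obtained from $G$ by a split with $N'$ and $N''$ nonempty. Then $\delta(G')=\delta(G)$, and $G'$ is $\alpha$-critical if and only if $G$ is.
\end{lemma}

\begin{proof}
Every split, even one with an empty part, increases $\alpha$ by exactly one. Indeed, in an independent set of $G$ we may replace $v$ by $v'$ and $v''$ if it contains $v$, and add $w$ otherwise. Conversely, an independent set of $G'$ either contains both $v'$ and $v''$, which we replace by $v$, or contains at most one of $v',w,v''$, which we discard. Hence $\delta(G')=\delta(G)$.

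For an edge $f$ of $G$ and the corresponding edge $f'$ of $G'$, the graph $G'-f'$ is a split of $G-f$. So $f$ is critical if and only if $f'$ is. It remains to treat the two new edges when $G$ is $\alpha$-critical. Take $y\in N''$ and a witness $J$ for $vy$. Then $(J\setminus\{v\})\cup\{v',w\}$ is a witness for $v'w$. The edge $v''w$ is symmetric.
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound}]
The graph $K_{\delta+2}$ is $\alpha$-critical with defect $\delta$, and
\[
  \sum_v(\deg v-2)=(\delta+2)(\delta-1).
\]
While some vertex has degree at least four, split it with $|N'|,|N''|\geq2$. This preserves the displayed sum, connectivity and minimum degree at least two, and it adds one branch vertex. The process therefore stops. The final graph has only degrees two and three, so it has exactly $(\delta+2)(\delta-1)$ branch vertices. By Lemma~\ref{lem:split}, it is $\alpha$-critical with defect $\delta$.
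\end{proof}

For the upper bound we construct a diagonal matrix of small rank.

\section{A characteristic-two kernel for branch vertices}

Let $G$ be an $\alpha$-critical graph of defect $\delta$ with no isolated vertices. Fix a maximum independent set $I$ and put $T=V(G)\setminus I$, so that $|T|=|I|+\delta$. For $S\subseteq T$, write $\Gamma(S)=N(S)\cap I$. The first lemma is classical; its second part is due to Hajnal \cite{Hajnal}.

\begin{lemma}
\label{lem:matchings}
Every independent set $S\subseteq T$ can be matched into $I$, and $I$ can be matched into $T$.
\end{lemma}

\begin{proof}
If $S'\subseteq S$ and $|\Gamma(S')|<|S'|$, then $(I\setminus\Gamma(S'))\cup S'$ is an independent set larger than $I$. This is impossible, so Hall's theorem gives the first claim.

Suppose the second claim fails. Choose a minimal $U\subseteq I$ with $|N(U)|<|U|$, a vertex $v\in U$, and a witness $J$ for some edge at $v$. By minimality, $U\setminus\{v\}$ can be matched into $N(U)$. This matching covers $N(U)$, since $|N(U)|\leq|U|-1$. The maximum independent set $J\setminus\{v\}$ therefore contains at most $|U|-1$ vertices of $U\cup N(U)$. Replacing them by $U$ gives a larger independent set, a contradiction.
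\end{proof}

Take one indeterminate $z_{tv}$ for each edge $tv$ with $t\in T$ and $v\in I$. Let $\K$ be the field of rational functions in these indeterminates over $\F_2$. Define the $T\times I$ matrix $B$ by
\[
  B_{tv}=
  \begin{cases}
    z_{tv},&tv\in E(G),\\
    0,&\text{otherwise}.
  \end{cases}
\]
A minor of $B$ is a sum of distinct monomials, one for each perfect matching between its rows and columns. It is thus nonzero exactly when such a matching exists, as in \cite{Edmonds}. Lemma~\ref{lem:matchings} now shows that $B$ has rank $|I|$ and that
\begin{equation}
  \text{the rows of $B$ indexed by any independent set $S\subseteq T$ are linearly independent.}
  \label{eq:rows}
\end{equation}
We regard elements of $\K^T$ as row vectors and elements of $\K^I$ as column vectors, and we write their entries as function values. Put
\begin{equation}
  \cH=\{h\in\K^T:hB=0\},\qquad\text{so that}\qquad\dim\cH=\delta.
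  \label{eq:H}
\end{equation}
Let $E(T)$ be the set of edges of $G$ with both ends in $T$.

\begin{lemma}[Lov\'asz]
\label{lem:lovasz}
We have $|E(T)|\leq\binom{\delta+1}{2}$.
\end{lemma}

\begin{proof}
Let $f\in E(T)$, let $J$ be a witness for $f$, and set $S=J\cap T$. The set $J\cap I$ has $|I|+1-|S|$ elements and is disjoint from $\Gamma(S)$. Hence $|\Gamma(S)|<|S|$, and some nonzero $h_f\in\cH$ is supported in $S$. By \eqref{eq:rows}, its support is not an independent set. The support therefore spans $f$ and no other edge.

Consider the matrix with rows $f\in E(T)$, columns $xy\in E(T)$, and entries $h_f(x)h_f(y)$. It is diagonal with nonzero diagonal. Fix a basis of $\cH$. For each column, the entry is a quadratic form in the $\delta$ coordinates of $h_f$, with coefficients depending only on that column. The rank is thus at most $\binom{\delta+1}{2}$.
\end{proof}

Let $T_0$ be the set of vertices of $T$ that have no neighbour in $T$. Define
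\[
  \cP=\{p\in\K^I:(Bp)(t)=0\text{ for all }t\in T_0\},\qquad r=\dim\cP .
\]
The set $T_0$ is independent, and Lemma~\ref{lem:lovasz} gives $|T\setminus T_0|\leq\delta(\delta+1)$. By \eqref{eq:rows},
\begin{equation}
  r=|I|-|T_0|=|T\setminus T_0|-\delta\leq\delta^2.
  \label{eq:r}
\end{equation}

We now introduce the commutative algebra of \cite{GaoZhao}, with one generator for each vertex of $T$:
\[
  \cA=\K[e_t:t\in T]/(e_t^2:t\in T).
\]
We identify $h\in\K^T$ with the linear form $\sum_t h(t)e_t\in\cA$. Products of elements of $\K^T$ are taken in $\cA$, whereas products of elements of $\K^I$ are taken pointwise. For distinct $s,s'\in T$, let $L_{ss'}:\cA\to\K$ extract the coefficient of $e_se_{s'}$. Thus
\begin{equation}
  L_{ss'}(hh')=h(s)h'(s')+h(s')h'(s).
  \label{eq:coefficient}
\end{equation}
The encodings will lie in the tensor product of the spaces
\[
  \cU=\spn\{gg':g,g'\in\cH\}\subseteq\cA,
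  \qquad
  \cM=\spn\{x^2y:x,y\in\cP\}\subseteq\K^I .
\]

\begin{lemma}
\label{lem:dimension}
Every $h\in\K^T$ satisfies $h^2=0$ in $\cA$. Moreover,
\[
  \dim\cU\leq\binom{\delta}{2}\qquad\text{and}\qquad\dim\cM\leq r^2 .
\]
\end{lemma}

\begin{proof}
Squaring is additive in a commutative ring of characteristic two. Hence $h^2=\sum_th(t)^2e_t^2=0$. If $\eta_1,\ldots,\eta_\delta$ is a basis of $\cH$, it follows that $\cU$ is spanned by the products $\eta_a\eta_c$ with $a<c$.

Let $\pi_1,\ldots,\pi_r$ be a basis of $\cP$. For $x=\sum_a\lambda_a\pi_a$ we have $x^2=\sum_a\lambda_a^2\pi_a^2$. So $\cM$ is spanned by the $r^2$ functions $\pi_a^2\pi_c$.
\end{proof}

The next lemma turns a witness into two solutions of linear systems. Away from one vertex, they vanish on complementary parts of the graph. Write $\one_v$ for the indicator vector of $v\in I$.

\begin{lemma}
\label{lem:local}
For every edge $tv$ with $t\in T$ and $v\in I$, there are a set $W_{tv}\subseteq I$ and vectors $h_{tv}\in\K^T$ and $p_{tv}\in\K^I$ with the following properties.
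\begin{enumerate}
  \item[(i)] We have $h_{tv}B=\one_v$. Among the neighbours of $v$, the vector $h_{tv}$ is nonzero at $t$ and nowhere else.
  \item[(ii)] If $w\in I\setminus W_{tv}$, then $h_{tv}$ vanishes on $N(w)$.
  \item[(iii)] We have $(Bp_{tv})(s)=B_{sv}^2$ for all $s\in T_0$, and $p_{tv}(v)=z_{tv}$.
  \item[(iv)] If $w\in W_{tv}\setminus\{v\}$, then $p_{tv}(w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a witness for $tv$. Put $S=J\cap T$ and $W=W_{tv}=\Gamma(S)$. Then $S$ is independent, $S\cap N(v)=\{t\}$, and $v\in W$. The set $(J\cap I)\setminus\{v\}$ has $|I|-|S|$ elements and is disjoint from $W$, so $|W|\leq|S|$. The rows indexed by $S$ vanish outside $W$ and are linearly independent by \eqref{eq:rows}. Therefore the submatrix $B[S,W]$ is square and invertible.

Let $h_{tv}$ be the vector supported in $S$ for which $h_{tv}B$ agrees with $\one_v$ on $W$. Both vectors vanish outside $W$, so $h_{tv}B=\one_v$. The equation in column $v$ reads $h_{tv}(t)z_{tv}=1$, and the other neighbours of $v$ lie outside $S$. This proves (i). A vertex of $I\setminus W$ has no neighbour in $S$, which proves (ii).

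The set $S\cup T_0$ is independent, because $T_0$ has no neighbours in $T$. By \eqref{eq:rows}, some $p_{tv}\in\K^I$ satisfies
\[
  (Bp_{tv})(s)=B_{sv}^2\qquad\text{for all }s\in S\cup T_0 .
\]
The equations with $s\in S$ involve only the entries indexed by $W$, and they determine these entries uniquely. Since $B_{sv}=0$ for $s\in S\setminus\{t\}$, the vector $z_{tv}\one_v$ satisfies those equations. Hence $p_{tv}$ agrees with $z_{tv}\one_v$ on $W$. This proves (iii) and (iv).
\end{proof}

The right-hand sides of the linear systems in (i) and (iii) depend on $v$ but not on $t$. They cancel in a sum of two solutions, so
\begin{equation}
  h_{tv}+h_{t'v}\in\cH
  \quad\text{and}\quad
  p_{tv}+p_{t'v}\in\cP
  \qquad\text{for all }t,t'\in N(v).
  \label{eq:cancel}
\end{equation}

For each $v\in I$, fix one neighbour $t_v$. A \emph{fork} is a pair $\varphi=(v,\{t,t'\})$ in which $v\in I$ and $t,t'$ are distinct elements of $N(v)\setminus\{t_v\}$. Given such a fork, set $(t_1,t_2,t_3)=(t_v,t,t')$ and abbreviate
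\[
  h_i=h_{t_iv},\qquad p_i=p_{t_iv},\qquad W_i=W_{t_iv}\qquad(i=1,2,3).
\]
Encode the fork by the two elements
\begin{align}
  \Omega_\varphi&=h_1h_2+h_2h_3+h_3h_1\in\cA,
  \label{eq:Omega}\\
  \Delta_\varphi&=(p_1+p_2)(p_2+p_3)(p_3+p_1)\in\K^I.
  \label{eq:Delta}
\end{align}
Neither depends on the order of $t$ and $t'$.

\begin{lemma}
\label{lem:collapse}
For every fork $\varphi$, we have $\Omega_\varphi\in\cU$ and $\Delta_\varphi\in\cM$.
\end{lemma}

\begin{proof}
Since $h_1^2=0$, we can factor $\Omega_\varphi=(h_1+h_2)(h_1+h_3)$. Both factors lie in $\cH$ by \eqref{eq:cancel}.

Put $x=p_1+p_2$ and $y=p_1+p_3$, which lie in $\cP$ by \eqref{eq:cancel}. Then $x+y=p_2+p_3$, so
\[
  \Delta_\varphi=xy(x+y)=x^2y+y^2x\in\cM.
  \qedhere
\]
\end{proof}

For forks $\varphi$ and $\psi=(w,\{s,s'\})$, define the kernel
\begin{equation}
  \beta(\varphi,\psi)=L_{ss'}(\Omega_\varphi)\,\Delta_\varphi(w)\in\K.
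  \label{eq:kernel}
\end{equation}

\begin{lemma}[Zero pattern of the kernel]
\label{lem:pattern}
For all forks $\varphi$ and $\psi$,
\[
  \beta(\varphi,\psi)\neq0\quad\Longleftrightarrow\quad\varphi=\psi .
\]
\end{lemma}

\begin{proof}
Write $\varphi=(v,\{t_2,t_3\})$ and $\psi=(w,\{s,s'\})$, and use the notation above for $\varphi$.

First let $w\neq v$. Suppose that $w$ belongs to at least two of $W_1,W_2,W_3$. By Lemma~\ref{lem:local}(iv), two of $p_1(w),p_2(w),p_3(w)$ are zero. One factor in \eqref{eq:Delta} then vanishes at $w$, so $\Delta_\varphi(w)=0$.

Suppose instead that $w$ belongs to at most one of the three sets. By Lemma~\ref{lem:local}(ii), at least two of $h_1,h_2,h_3$ vanish on $N(w)$, and in particular at both $s$ and $s'$. Each product in \eqref{eq:Omega} contains one of these two forms. Thus \eqref{eq:coefficient} gives $L_{ss'}(\Omega_\varphi)=0$. In both cases $\beta(\varphi,\psi)=0$.

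Now let $w=v$. By Lemma~\ref{lem:local}(iii),
\[
  \Delta_\varphi(v)=(z_{t_1v}+z_{t_2v})(z_{t_2v}+z_{t_3v})(z_{t_3v}+z_{t_1v}),
\]
which is nonzero because the three indeterminates are distinct. The vertices $s,s'$ are neighbours of $v$ different from $t_1=t_v$. Lemma~\ref{lem:local}(i) gives $h_1(s)=h_1(s')=0$, and hence
\[
  L_{ss'}(\Omega_\varphi)=h_2(s)h_3(s')+h_2(s')h_3(s).
\]
Within $N(v)$, the support of $h_2$ is $\{t_2\}$ and the support of $h_3$ is $\{t_3\}$. The last expression therefore equals $h_2(t_2)h_3(t_3)\neq0$ if $\{s,s'\}=\{t_2,t_3\}$, and it is zero otherwise.
\end{proof}

\begin{remark}
The cubic $x^2y+y^2x$ is the Moore determinant of order two \cite{Moore}. Over an arbitrary field one can run the same argument with differences and exterior products. The product \eqref{eq:Delta} is then only known to lie in the span of all cubics in $\cP$, of dimension at most $\binom{r+2}{3}$, and the resulting bound is $O(\delta^8)$. Characteristic two replaces this dimension by $r^2$.
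\end{remark}

\section{The diagonal rank argument}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We keep the notation of Section~3. The number of forks is
\[
  F=\sum_{v\in I}\binom{\deg v-1}{2}.
\]
Let $M$ be the $F\times F$ matrix with entries $M_{\varphi\psi}=\beta(\varphi,\psi)$. By Lemma~\ref{lem:pattern}, it is diagonal and has rank $F$.

Each fork $\psi=(w,\{s,s'\})$ defines a linear functional on $\cU\otimes\cM$ by
\[
  \Omega\otimes\Delta\longmapsto L_{ss'}(\Omega)\,\Delta(w).
\]
By Lemma~\ref{lem:collapse}, the tensor $\Omega_\varphi\otimes\Delta_\varphi$ lies in $\cU\otimes\cM$, and the functional takes the value $M_{\varphi\psi}$ on it. So $M$ factors through $\cU\otimes\cM$. Lemma~\ref{lem:dimension} and \eqref{eq:r} now give
\begin{equation}
  F\leq\dim\cU\cdot\dim\cM\leq\binom{\delta}{2}r^2\leq\binom{\delta}{2}\delta^4 .
  \label{eq:forks}
\end{equation}

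Every edge of $G$ either lies in $E(T)$ or has exactly one end in $I$, and $|V(G)|=2|I|+\delta$. Also $d-2\leq\binom{d-1}{2}$ for every integer $d\geq1$. Using Lemma~\ref{lem:lovasz} and \eqref{eq:forks}, we obtain
\begin{align*}
  |E(G)|-|V(G)|
  &=|E(T)|-\delta+\sum_{v\in I}(\deg v-2)\\
  &\leq\binom{\delta+1}{2}-\delta+F
  \leq\binom{\delta}{2}\bigl(\delta^4+1\bigr).
\end{align*}
This is \eqref{eq:main}.

Finally, let $G$ be a connected $\alpha$-critical graph with $\delta\geq1$. Then $G$ is neither $K_1$ nor $K_2$, and we claim that its minimum degree is at least two. Otherwise some vertex $x$ has a unique neighbour $y$, and $y$ has another neighbour $y'$. A witness $J$ for $yy'$ does not contain $x$. So $(J\setminus\{y\})\cup\{x\}$ is an independent set of size $\alpha(G)+1$, a contradiction. The number of branch vertices is therefore at most
\[
  \sum_{v\in V(G)}(\deg v-2)=2\bigl(|E(G)|-|V(G)|\bigr)\leq\delta(\delta-1)(\delta^4+1)\leq\delta^6 .
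  \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:basis}
Let $\delta\geq2$. The connected $\alpha$-critical graphs of defect $\delta$ are exactly the odd subdivisions of those connected $\alpha$-critical graphs of defect $\delta$ that have at most $6\delta^6$ vertices. There are at most $2^{O(\delta^6\log\delta)}$ such basis graphs, up to isomorphism.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:split}, odd subdivision preserves the defect, and it preserves $\alpha$-criticality in both directions.

Let $G$ be connected and $\alpha$-critical with defect $\delta$. It has minimum degree at least two and is not a cycle, since cycles have defect at most one. Its edges are therefore partitioned into \emph{threads}: paths, possibly closed, whose ends are branch vertices and whose inner vertices have degree two. If there are $k$ branch vertices, the number of threads is
\[
  k+|E(G)|-|V(G)|\leq\tfrac32\delta^6 .
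\]
Shorten every thread of length at least five by an even amount, to length three or four. The result is a simple graph of which $G$ is an odd subdivision. It has at most $\delta^6+\tfrac92\delta^6\leq6\delta^6$ vertices. By \eqref{eq:main}, every basis graph also has $O(\delta^6)$ edges, which gives the stated count.
\end{proof}

\begin{remark}
The set $T_0$ is the same for all witnesses. This is why the sums in \eqref{eq:cancel} lie in two fixed spaces, however many matchings are needed. The factor $\delta^4$ in \eqref{eq:main} comes entirely from the estimate $r\leq\delta^2$. We do not know whether $b(\delta)=O(\delta^2)$.
\end{remark}

\section*{Note on the use of generative AI}

This paper was written by an AI system. The description of Lov\'asz's argument and of the bound \eqref{eq:previous} was not rechecked against the original text. No proof depends on that description, and the only combinatorial result used without proof is Hall's theorem.

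\end{document}
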